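\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\PO}{{\rm PO}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Max}{{\rm Max}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\MT}{\Omega^{\infty}_{0}({\rm MTSO}(2)\wedge BH_{+})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
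\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introtheorem*}{Theorem}
\newtheorem*{introcor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{introdefinition*}{Definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Stable cohomology of moduli spaces of maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove analogues of Harer stability and of the Mumford conjecture for maximal representations of closed surface groups into Hermitian Lie groups of tube type. When the group is not symplectic, the moduli space of maximal representations with trivial centralizer is highly connected over a moduli space of surfaces with a principal bundle. This fails for $\PSp(2n,\R)$: the other components contain strata which imitate the Hitchin component and carry non-tautological classes. We compute all these classes in the stable range. For odd $n\geq3$ the stable Poincar\'e series is exactly three times the tautological one, and the only component with the stable cohomology of an infinite loop space is the Hitchin component.
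\end{abstract}

\maketitle

\section{Introduction}

\subsection{The moduli space of maximal representations}

Let $S_g$ be a closed oriented surface of genus $g\geq2$ with mapping class group $\Mod_g$. The quotient of Teichm\"uller space by $\Mod_g$ is the moduli space $\M_g$ of Riemann surfaces. Systems of arcs, and the coordinates attached to them, were Harer's tool for studying its topology \cite{Har85,Har86}. He proved that $H^k(\M_g)$ does not depend on $g$ when $g$ is large. Madsen and Weiss \cite{MW} identified the stable cohomology with that of an infinite loop space. This proved Mumford's conjecture that it is rationally the polynomial ring $\Q[\kappa_1,\kappa_2,\dots]$.

If $G$ is a Hermitian Lie group, the role of Teichm\"uller space is played by the space of \emph{maximal representations} $\pi_1(S_g)\to G$, those with the largest possible Toledo invariant. They are discrete and faithful \cite{BIW}, and $\Mod_g$ acts properly on their conjugacy classes \cite{Wie,HS}. It is therefore natural to ask for the stable cohomology of the quotient. A Hitchin component is a cell \cite{Hit}, so it gives back the cohomology of $\M_g$. The other components have topology of their own.

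For surfaces with boundary this topology can be read from coordinates. Magnani \cite{Mag} developed arc coordinates for a family of maximal representations of a pair of pants into $\PSp(4,\R)$. The coordinates of Alessandrini, Guichard, Rogozinnikov and Wienhard \cite{AGRW} retract the space of framed maximal representations into ${\rm Sp}(2n,\R)$ onto a space of ${\rm O}(n)$-local systems. For closed surfaces less is known. The connected components were counted in \cite{Got,BGG06,GGM13,GO}, and for $\PSp(4,\R)$ they are described, together with the action of $\Mod_g$, by Alessandrini and Collier \cite{AC}. For ${\rm PU}(n,n)$ the problem leads to twisted Higgs bundles, whose Betti numbers on a fixed curve are computed in \cite{MO} in the coprime case. To our knowledge the stable cohomology of the non-Hitchin moduli spaces has not been determined for any group of rank at least three.

\subsection{The results}

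We take $G$ adjoint, simple and of tube type, and we leave aside the known cases $\PSp(2,\R)$ and $\PSp(4,\R)$. To $G$ is attached a complex group $H$, the complexified centralizer of a diagonal copy of ${\rm PSL}(2,\R)$. For $G=\PSp(2n,\R)$ it is $\PO(n,\C)$.

\begin{introdefinition*}
We denote by $\Max^*_g(G)$ the manifold of conjugacy classes of maximal representations $\pi_1(S_g)\to G$ with trivial centralizer. The \emph{moduli space} $\M_g(G)$ is the orbifold $\Max^*_g(G)/\Mod_g$. A degree $k$ is in the \emph{stable range} if $3k\leq 2g-3$.
\end{introdefinition*}

A maximal representation determines a principal $H$-bundle on $S_g$. This gives a map from $\M_g(G)$ to the homotopy quotient
$$\B_g(H)=\Map(S_g,BH)/\!\!/{\rm Diff}^+(S_g),$$
which classifies surfaces with an $H$-bundle. Our first result is that this map loses nothing in low degrees, unless $G$ is symplectic.

\begin{introtheorem*} (see \ref{thmA})
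Let $G$ be one of ${\rm PU}(n,n)$, ${\rm PSO}^*(4n)$, ${\rm PSO}_0(2,s)$, $E_{7(-25)}$, with $n\geq2$ and $s\geq4$. Then the maps
$$\Max^*_g(G)\to\Map(S_g,BH)\qquad\text{and}\qquad\M_g(G)\to\B_g(H)$$
are $(2g-3)$-connected. If $H$ is connected, every component of $\M_g(G)$ has the integral homology of $\MT$ in the stable range.
\end{introtheorem*}

Let now $G=\PSp(2n,\R)$ with $n\geq3$, and put $r=\lfloor n/2\rfloor$. We have $H^*(B\SO(n);\Q)=\Q[y_1,\dots,y_r]$ with $\deg y_i=2m_i+2$. Here $m_i=2i-1$, except that $m_r=r-1$ when $n$ is even, in which case $y_r$ is the Euler class. Let $e$ be the Euler class of the vertical tangent bundle of a family of surfaces. For $j\in\N$ and $\mathbf k\in\N^r$, integration of $e^jy_1^{k_1}\cdots y_r^{k_r}$ along the fibres gives a \emph{tautological class} $\kappa_{j,\mathbf k}$, with
$$\deg\kappa_{j,\mathbf k}=2j-2+\sum_i k_i(2m_i+2).$$
We denote by $R$ the polynomial ring on the symbols $\kappa_{j,\mathbf k}$ of positive degree. Giving $\kappa_{j,\mathbf k}$ the weight $\mathbf k$ we obtain a second grading
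$$R=\bigoplus_{d\in\N^r}R_d,\qquad R_0=\Q[\kappa_1,\kappa_2,\dots].$$

The components of $\M_g(G)$ other than the Hitchin component are labelled by the topological type $c$ of the $H$-bundle. We call $c$ \emph{orientable} if the bundle reduces to the identity component of $H$, which is automatic for odd $n$. Every $d\in\N^r$ determines an orientable type $c(d)$ (Definition \ref{defchain}). The tautological ring $T_c$ of an orientable type is $R$, unless $n$ is even and the bundle lifts to $\SO(n,\C)$. In that case it is the sum of the $R_d$ with $d_r$ even.

\begin{introtheorem*} (see \ref{thmB})
Let $n\geq3$ and let $\M_{g,c}$ be the non-Hitchin component of $\M_g(\PSp(2n,\R))$ of orientable type $c$. In the stable range the ring $T_c$ injects into $H^*(\M_{g,c};\Q)$, and there is an isomorphism of graded vector spaces
$$H^*(\M_{g,c};\Q)\ \cong\ T_c\ \oplus\bigoplus_{d\neq0,\ c(d)=c}R_d.$$
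In particular the Betti numbers in this range do not depend on $g$.
\end{introtheorem*}

The summand $R_d$ comes from a stratum of codimension $\sum m_id_i$, which has the homotopy type of a product of symmetric powers of the universal curve. The stratum with $d=0$ is the Hitchin component, and all the others lie inside the non-Hitchin components. Taken together they reproduce a whole copy of $R$.

\begin{introcor*} (see \ref{corodd})
For odd $n\geq3$ the Poincar\'e series of $\M_g(\PSp(2n,\R))$ is three times that of $R$ in the stable range. For $g\geq5$ its three components have second Betti numbers $1$, $2$ and $3$.
\end{introcor*}

\begin{introcor*} (see \ref{corzero})
For $n\geq3$, $c$ orientable and $g$ large, the ring $H^*(\M_{g,c};\Q)$ has zero divisors in degrees bounded independently of $g$. Hence no infinite loop space computes the stable cohomology of $\M_{g,c}$.
\end{introcor*}

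Our statements concern the locus with trivial centralizer, which is open and dense. We make no claim about the cohomology of the singular quotient. Components of non-orientable type occur for $\PSp(2n,\R)$ with $n$ even and for ${\rm PSO}_0(2,s)$ with $s$ odd. For these we prove that the map to $\B_g(H)$ is $(2g-3)$-connected, but we do not compute the stable cohomology of the target.

The proofs use the Cayley correspondence \cite{BGR} and an algebraic form of Hitchin's Morse theory. The critical points of index zero are known from the component counts, see in particular \cite{GGM13}. Lower bounds on the index were used in \cite{BGG08} to compute homotopy groups for ${\rm GL}(n,\C)$ and ${\rm U}(p,q)$. We classify all graded limits of index less than $g-1$ and describe the corresponding strata over $\M_g$. Their cohomology is then obtained from theorems of Looijenga \cite{Loo}, Cohen--Madsen \cite{CM09,CM11} and Randal-Williams \cite{RW}. The factor $3=2+1$ has an arithmetic counterpart. In the count of $2$-Selmer elements by Bhargava and Gross \cite{BG}, which uses the same representation of $\SO(2r+1)$, the main body contributes $2$ and the cusp contributes $1$. See \cite{HLN} for a geometric count of this kind.

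\subsection{Organization of the paper}
Section \ref{secprelim} fixes the notation and states the results we quote. In Section \ref{seclimits} we attach an index to the graded limit of a Cayley pair and classify the limits of small index. In Section \ref{secstrata} we deduce a stratification of $\M_g(G)$ outside a set of codimension $g-1$ (Theorem \ref{thmstrat}). Section \ref{seccohom} contains the proofs of the results above.

\section{Preliminaries}\label{secprelim}

\subsection{Groups of tube type}
The complexified maximal compact subgroup of $G$ acts with an open orbit on the holomorphic tangent space $\p$ of the symmetric space. The group $H$ is the stabilizer of a point of this orbit.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$G$ & $H$ & $\p$\\ \hline
$\PSp(2n,\R)$, $n\geq3$ & $\PO(n,\C)$ & $\Sym^2\C^n$\\
${\rm PU}(n,n)$, $n\geq2$ & ${\rm PGL}(n,\C)$ & $\mathfrak{gl}(n,\C)$\\
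${\rm PSO}^*(4n)$, $n\geq2$ & $\PSp(2n,\C)$ & $\Lambda^2\C^{2n}$\\
${\rm PSO}_0(2,s)$, $s\geq4$ even & $\SO(s-1,\C)$ & $\C\oplus\C^{s-1}$\\
${\rm PSO}_0(2,s)$, $s\geq5$ odd & ${\rm O}(s-1,\C)$ & $\C\oplus\C^{s-1}$\\
$E_{7(-25)}$ & $F_4(\C)$ & $\C\oplus\C^{26}$
\end{tabular}
\end{center}

From now on $G$ is in this table. The Lie algebra $\h$ of $H$ is semisimple and $H$ acts faithfully on $\p$. The sum $\h\oplus\p$ is a reductive $\Z/2$-graded Lie algebra with an invariant non-degenerate quadratic form. In the first row it is $\mathfrak{gl}(n,\C)$, split into skew-adjoint and self-adjoint matrices.

\subsection{Cayley pairs}
Let $C$ be a curve of genus $g$ with canonical bundle $K$. If $P$ is a principal bundle and $V$ a representation of its structure group, we write $P(V)$ for the associated vector bundle.

\begin{definition}
A \emph{pair} on $C$ consists of a holomorphic $H$-bundle $P$ and a section $\theta$ of $P(\p)\otimes K^2$. It is \emph{regular} if it is stable and has no non-trivial automorphism.
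\end{definition}

We refer to \cite{GGM09,Sch} for the notions of stability, and use the following standard properties.
\begin{itemize}
\item A pair is semistable if and only if every $\operatorname{ad}\theta$-invariant subsheaf of $P(\h\oplus\p)$ has non-positive degree.
\item If $P$ is semistable (resp. stable), so is every pair $(P,\theta)$. The pair $(P,0)$ is semistable only if $P$ is. A stable pair has finitely many automorphisms.
\item If $H=\PO(n,\C)$ then $P(\h\oplus\p)={\rm End}(W)$ for a vector bundle $W$ of rank $n$. The pair is semistable if and only if the $K^2$-twisted Higgs bundle $(W,\theta)$ is, and it is stable if $(W,\theta)$ is.
\end{itemize}

Maximal representations are reductive and have compact centralizer \cite{BIW}. Non-abelian Hodge theory \cite{GGM09} and the Cayley correspondence \cite{BGR} give the following.

\begin{thm}\label{thmcayley}
There is a bijection between conjugacy classes of maximal representations $\pi_1(C)\to G$ and isomorphism classes of polystable pairs on $C$. The automorphism group of a pair is the complexification of the centralizer of the representation. Since $G$ is adjoint, the bijection involves no choice of a root of $K$.
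\end{thm}

The deformation complex of a pair is
$$\cD:\ P(\h)\longrightarrow P(\p)\otimes K^2,\qquad x\mapsto[x,\theta].$$

\begin{lem}\label{lemsmooth}
If the pair is semistable then $\mathbb H^2(\cD)=0$.
\end{lem}

\proof By Serre duality, $\mathbb H^2(\cD)$ is dual to the space of maps $K\to P(\p)$ whose image is killed by $\operatorname{ad}\theta$. The image of a non-zero map of this kind would be an invariant subsheaf of positive degree.
\endproof

\subsection{The stacks $\B$, $\cN$ and $\cN^*$}\label{secstacks}
We denote by $\B$ the smooth stack of couples $(C,P)$, and by $\cN$ the stack of triples $(C,P,\theta)$ with $(P,\theta)$ semistable. The stack $\cN$ is of finite type. By Lemma \ref{lemsmooth} it is smooth over $\M_g$, of relative dimension
$$-\chi(\cD)=(g-1)(\dim\h+3\dim\p)=(g-1)\dim G.$$
We denote by $\cN^*$ its open substack of regular pairs. A subscript $C$ indicates the fibre over a curve $C$. Dimensions are complex.

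We identify stacks with their homotopy types. By \cite{AB} we have $\B_C\simeq\Map(S_g,BH)$, and since the space of complex structures on $S_g$ is contractible, $\B\simeq\B_g(H)$. We use Gysin sequences for smooth closed substacks, and the following form of general position. If a closed substack of codimension at least $c$ is removed from a smooth stack, the inclusion of the complement is $(2c-1)$-connected. In particular it is an isomorphism on homotopy and cohomology in degrees at most $2c-2$.

\begin{prop}\label{propident}
We have $\cN^*_C\cong\Max^*_g(G)$ and $\cN^*\simeq\M_g(G)$.
\end{prop}

\proof Let $\mathcal T$ be Teichm\"uller space. Theorem \ref{thmcayley} gives a $\Mod_g$-equivariant bijection over $\mathcal T$
$$\Max^*_g(G)\times\mathcal T\to\cN^*\times_{\M_g}\mathcal T.$$
When the centralizer is trivial, the equivariant harmonic map is unique and its Jacobi operator is invertible. By the implicit function theorem it depends smoothly on the representation and on the complex structure, as in \cite{EL}. The bijection is therefore continuous. Both sides are manifolds of the same dimension, so it is a homeomorphism. Since $\mathcal T$ is contractible, the result follows by taking homotopy quotients.
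\endproof

The maps of the introduction are the forgetful maps $\cN^*_C\to\B_C$ and $\cN^*\to\B$.

\subsection{Two stability theorems}

\begin{thm}[\cite{CM09,CM11,RW}]\label{thmCM}
Let $X$ be simply connected. In the stable range, every component of $\Map(S_g,X)/\!\!/{\rm Diff}^+(S_g)$ has the integral homology of $\Omega^\infty_0({\rm MTSO}(2)\wedge X_+)$. In this range its rational cohomology is freely generated by the fibre integrals of a homogeneous basis of $H^{>2}(B\SO(2)\times X;\Q)$.
\end{thm}

For a finite set $X$ let $\mathcal C^X_g$ be the stack of curves with points labelled by $X$, not necessarily distinct. For a non-empty $I\subset X$ let $a_I$ be the class, of degree $2|I|-2$, of the locus where the points of $I$ coincide. Let $u_I$ be the first Chern class of the tangent line at this common point. We state Looijenga's theorem using \cite{MW} and the improved stability range of \cite{RW}.

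\begin{thm}[{\cite[Theorem 2.3]{Loo}}]\label{thmLoo}
In the stable range $H^*(\mathcal C^X_g;\Q)$ is a free module over $R_0$. A basis is given by the classes $\prod_{I\in\pi}a_Iu_I^{j_I}$, where $\pi$ is a partition of $X$ and $j_I\geq0$. The symmetric group of $X$ permutes this basis.
\end{thm}

\section{Graded limits}\label{seclimits}

In this section the curve $C$ is fixed.

\subsection{Existence}
Let $\zeta\in\h$ be a rational multiple of the derivative of a cocharacter of $H$. We write $\h_a$ and $\p_a$ for its eigenspaces, and $Q_\zeta\subset H$ for the associated parabolic subgroup, whose Lie algebra is $\h_{\geq0}$.

\begin{definition}
A \emph{graded limit} of $(P,\theta)$ is the choice of such a $\zeta$ and of a reduction of $P$ to $Q_\zeta$ with the following properties.
\begin{itemize}
\item[(i)] The field $\theta$ is a section of $P(\p_{\geq-1})\otimes K^2$.
\item[(ii)] If $P_0$ is the associated Levi bundle and $\theta_0$ is the image of $\theta$ in $P_0(\p_{-1})\otimes K^2$, then the pair $(P_0,\theta_0)$ is semistable.
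\end{itemize}
\end{definition}

For vector bundles the next statement is due to Simpson \cite{Sim}.

\begin{prop}\label{proplimit}
Every semistable pair has a graded limit.
\end{prop}

\proof By the construction of the moduli space \cite[\S2.8]{Sch} we have $\cN_C=[Y/A]$, where $A$ is reductive and $Y$ has a good quotient $\pi:Y\to M$. The scaling of $\theta$ defines an action of $\C^*$ on $Y$ which commutes with $A$, and the Hitchin map of $M$ is proper. If $x\in Y$ represents $(P,\theta)$, the limit $y=\lim_{t\to0}t\cdot\pi(x)$ therefore exists. The variety $M$ is normal because $Y$ is smooth. By Sumihiro's theorem $y$ has a $\C^*$-invariant affine neighbourhood $V$, which then contains $\pi(x)$.

Let $A\times\C^*$ act on the affine variety $\pi^{-1}(V)\times\mathbb A^1$, with $\C^*$ acting on $\mathbb A^1$ with weight one. The map $\pi\times{\rm id}$ sends closed $A$-invariant sets to closed sets. Hence the closure of the orbit of $(x,1)$ meets the closed invariant set $\pi^{-1}(y)\times\{0\}$. By \cite[Theorem 1.4]{Kem} this set contains the limit of $(x,1)$ along a one-parameter subgroup of $A\times\C^*$. The second component of this subgroup is $t\mapsto t^w$ with $w>0$.

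We obtain a family of semistable pairs over $\mathbb A^1$, with fibre $(P,t^w\theta)$ at $t\neq0$, whose underlying bundle is $\C^*$-equivariant. By the Rees construction \cite[\S1]{Hei}, such a bundle is given by a cocharacter $\lambda$ and a reduction of $P$ to its parabolic subgroup. The Higgs field extends over $t=0$ exactly when all its components have $\lambda$-weight at least $-w$, and its limit is then the component of weight $-w$. We take $\zeta=d\lambda/w$.
\endproof

\subsection{The index}
The deformation complex of $(P_0,\theta_0)$ is the direct sum of the complexes
$$\cD_a:\ P_0(\h_a)\longrightarrow P_0(\p_{a-1})\otimes K^2.$$

\begin{definition}
The \emph{index} of the graded limit is $\iota=-\sum_{a<0}\chi(\cD_a)$.
\end{definition}

\begin{lem}\label{lemcodim}
The pairs which have a graded limit of index at least $c$ lie in a countable union of constructible subsets of $\cN_C$ of codimension at least $c$.
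\end{lem}

\proof Fix $\zeta$, for which there are countably many choices up to conjugation. Let $\mathcal F$ be the stack of $Q_\zeta$-bundles with a field $\theta$ satisfying (i) and (ii). Its deformation complex is $P(\h_{\geq0})\to P(\p_{\geq-1})\otimes K^2$, which is filtered with graded pieces $\cD_a$, $a\geq0$. By Lemma \ref{lemsmooth} applied to $(P_0,\theta_0)$, all the groups $\mathbb H^2(\cD_a)$ vanish. So $\mathcal F$ is smooth, of dimension
\begin{equation}\label{eqdim}
-\sum_{a\geq0}\chi(\cD_a)=\dim\cN_C-\iota.
\end{equation}
The map $\mathcal F\to\cN_C$ is representable, so it does not increase dimensions. Finally, $\mathcal F$ is a countable union of open substacks of finite type.
\endproof

\begin{lem}\label{lemindex}
If $\iota<g-1$, then $\cD_a$ is generically an isomorphism for every $a<0$.
\end{lem}

\proof Let $E$ and $F$ be the kernel and the cokernel of $\cD_a$, so that $-\chi(\cD_a)=\chi(F)-\chi(E)$. The sheaf $E$ is killed by $\operatorname{ad}\theta_0$, so $\deg E\leq0$ and $-\chi(E)\geq(g-1)\rk E$.

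The sheaf $F\otimes K^{-2}$ is a quotient of $P_0(\h\oplus\p)$. The kernel of the quotient map, tensored with $K^2$, contains the image of $\operatorname{ad}\theta_0$, so this kernel is invariant. Hence $\deg(F\otimes K^{-2})\geq0$ and $\chi(F)\geq3(g-1)\rk F$. We obtain
$$-\chi(\cD_a)\geq(g-1)(\rk E+3\rk F),$$
and we conclude by summing over $a<0$.
\endproof

\subsection{Limits of small index}
Lemma \ref{lemindex} reduces their classification to linear algebra.

\begin{prop}\label{proplinear}
Let $\varphi\in\p_{-1}$ be such that $x\mapsto[x,\varphi]$ is a bijection $\h_a\to\p_{a-1}$ for every $a<0$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\zeta=0$.
\item[(ii)] $G=\PSp(2n,\R)$, the matrix $\varphi$ is a single Jordan block, and the eigenvalues of $\zeta$ on $\C^n$ are $\frac{n-1}2,\frac{n-3}2,\dots,-\frac{n-1}2$.
\end{itemize}
\end{prop}

\proof If $\varphi=0$ then $\h_{<0}=0$, and $\zeta=0$ because $\h$ is semisimple. Assume from now on that $\varphi\neq0$.

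For ${\rm PU}(n,n)$, ${\rm PSO}^*(4n)$ and $E_{7(-25)}$, every non-zero weight of $\p$ has multiplicity one and is a root of $\h$. Since $\p_{-1}\neq0$ we get $\dim\h_{<0}\geq\dim\p_{<0}>\dim\p_{<-1}$, which contradicts the hypothesis.

In the remaining cases $\h$ is an orthogonal Lie algebra. For homogeneous vectors $u,v$ we write $u\wedge v$ for the map $x\mapsto(v,x)u-(u,x)v$. It is an element of $\h$ of degree $\deg u+\deg v$.

For ${\rm PSO}_0(2,s)$, the element $\varphi$ is an isotropic vector of degree $-1$ in $\C^{s-1}$. The space $\varphi^\perp/\varphi$ is non-zero and its degrees are symmetric about $0$. So there is a vector $v\in\varphi^\perp$ of degree at most $0$ which is not proportional to $\varphi$. Then $\varphi\wedge v$ has negative degree and kills $\varphi$, which is again a contradiction.

For $\PSp(2n,\R)$, the element $\varphi$ is a self-adjoint endomorphism of $\C^n$ of degree $-1$. We decompose $\C^n$ into graded Jordan blocks, and we say that a block has type $[b,t]$ if its degrees are $b,b+1,\dots,t$. As $\varphi$ is self-adjoint, the multiset of types is invariant under $[b,t]\mapsto[-t,-b]$. If $u,v\in\ker\varphi$ then $u\wedge v$ commutes with $\varphi$. By injectivity, the lowest degrees $b,b'$ of two distinct blocks satisfy
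\begin{equation}\label{eqblocks}
b+b'\geq0.
\end{equation}
Since $\varphi\neq0$ there is a block of type $[b,t]$ with $b<t$. If $b\neq-t$, there is another block of type $[-t,-b]$, and (\ref{eqblocks}) fails. So our block has type $[-t,t]$ with $t>0$. Suppose there is a second block, of type $[b',t']$. By (\ref{eqblocks}) we have $t'\geq b'\geq t>0$. A block of type $[-t',-b']$ is then different from the first one, and these two violate (\ref{eqblocks}). So there is only one block, and (ii) holds.
\endproof

\section{A stratification of the moduli space}\label{secstrata}

\subsection{The main stratum}
Let $\cN_0\subset\cN$ be the open substack where $P$ is semistable, and let $\cN^*_0=\cN_0\cap\cN^*$.

\begin{prop}\label{propmain}
The map $\cN^*_0\to\B$ is $(2g-3)$-connected. The same holds over a fixed curve.
\end{prop}

\proof The Harder--Narasimhan stratum of $\B_C$ of type $\mu$ has codimension $\sum(\alpha(\mu)+g-1)$, the sum being over the roots with $\alpha(\mu)>0$ \cite{AB}. So the complement of the semistable locus $\B^{ss}$ has codimension at least $g-1$. If $P$ is semistable, then $P(\p)$ is semistable of degree zero and $H^1(P(\p)\otimes K^2)=0$. Hence $\cN_0$ is a vector bundle over $\B^{ss}$. It remains to show that $\cN_0\setminus\cN_0^*$ has codimension at least $g-1$ over each curve.

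At a point of this set, either $P$ is not stable, or $P$ is stable and the pair has an automorphism $\sigma\neq1$ of finite order. In the first case $P$ reduces to a proper parabolic subgroup, with Lie algebra $\mathfrak q$, in such a way that $\deg P(\mathfrak q)=0$. These reductions form a stack of dimension $(g-1)\dim\mathfrak q\leq\dim\B_C-(g-1)$.

In the second case $P$ reduces to the centralizer of an element of $H$ of finite order, still denoted by $\sigma$, and $\theta$ takes values in the fixed space $\p^\sigma$. The bundles $P(\h^\sigma)$ and $P(\p^\sigma)$ are direct summands of a semistable bundle of degree zero, so they are semistable of degree zero. These pairs therefore form a stack of dimension $(g-1)(\dim\h^\sigma+3\dim\p^\sigma)$. Since $H$ acts faithfully we have $\p^\sigma\neq\p$, and the codimension is at least $3(g-1)$.
\endproof

\subsection{The chain strata}\label{secchain}
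In this subsection $G=\PSp(2n,\R)$. Let $T$ be a maximal torus of the identity component $H^0$, and let $\pm\varepsilon_1,\dots,\pm\varepsilon_r$ be the non-zero weights of $\h$ on $\C^n$. Put
$$\beta_i=\varepsilon_i-\varepsilon_{i+1}\quad(i<r),\qquad \beta_r=\begin{cases}\varepsilon_r&n\text{ odd},\\ 2\varepsilon_r&n\text{ even}.\end{cases}$$
The $\beta_i$ form a basis of the character lattice of $T$. Let $\zeta$ be defined by $\beta_i(\zeta)=1$ for all $i$. This is the element of Proposition \ref{proplinear}(ii). The group $B=Q_\zeta$ is a Borel subgroup of $H^0$, and $\p_{-1}$ is the sum of the $r$ lines of weights $-\beta_i$.

We call $\gamma(\zeta)$ the \emph{height} of a character $\gamma$. The weights of $\p$ of positive height are the positive roots of $\h$ together with $2\varepsilon_1,\dots,2\varepsilon_r$. Each has multiplicity one and is a combination of the $\beta_i$ with non-negative coefficients. A $B$-bundle defines a line bundle $L_\gamma$ for each character $\gamma$. A section $\theta$ of $P(\p_{\geq-1})\otimes K^2$ then has components $\theta_i\in H^0(L_{\beta_i}^{-1}\otimes K^2)$.

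\begin{definition}\label{defchain}
For $d\in\N^r$, the \emph{chain stratum} $\cS_d$ is the stack of curves with a $B$-bundle and a section $\theta$ as above, such that
$$\deg L_{\beta_i}=4g-4-d_i\quad\text{and}\quad\theta_i\neq0\qquad\text{for all }i.$$
We put $\langle d\rangle=\sum m_id_i$, and we denote by $c(d)$ the topological type of the associated $H$-bundle.
\end{definition}

The orientable types are the orbits of $\pi_0(H)$ in $\pi_1(H^0)$. This group is killed by $4$, so $c(d)$ is the class of the cocharacter on which $\beta_i$ takes the value $-d_i$. It does not depend on $g$, and every orientable type is $c(d)$ for infinitely many $d$. For odd $n$ the type is the class $w_2\in\Z/2$. Since $\sum\varepsilon_j=\sum i\beta_i$, we have in this case
\begin{equation}\label{eqw2}
c(d)=d_1+d_3+d_5+\cdots\pmod 2.
\end{equation}

\begin{lem}\label{lemchainindex}
A graded limit with this $\zeta$ and with $\deg L_{\beta_i}=4g-4-d_i$ has index $\langle d\rangle$.
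\end{lem}

\proof For $\gamma=\sum c_i\beta_i$ write $\gamma(d)=\sum c_id_i$, so that $\deg L_\gamma=(4g-4)\gamma(\zeta)-\gamma(d)$. Let $\alpha$ run over the positive roots of $\h$, and $\beta$ over the weights of $\p$ of height at least $2$. For each $a<0$ the spaces $\h_a$ and $\p_{a-1}$ have the same dimension, so the multisets $\{\alpha(\zeta)\}$ and $\{\beta(\zeta)-1\}$ coincide. By Riemann--Roch,
$$\iota=\sum_\beta(4g-4-\deg L_\beta)+\sum_\alpha\deg L_\alpha=\sum_\beta\beta(d)-\sum_\alpha\alpha(d)=\sum_{j=1}^r2\varepsilon_j(d)-\sum_{i=1}^rd_i.$$
In $\sum_j2\varepsilon_j$ the coefficient of $\beta_i$ is $2i$, except that it is $r$ when $i=r$ and $n$ is even. In every case it equals $m_i+1$.
\endproof

We denote by $\Sym^d$ the stack of curves with effective divisors $D_1,\dots,D_r$ of degrees $d_1,\dots,d_r$.

\begin{prop}\label{propchain}
Assume $\langle d\rangle<g-1$. Then:
\begin{itemize}
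\item[(i)] $\cS_d$ is the preimage in $\cN$ of a Harder--Narasimhan stratum of $\B$, and it is contained in $\cN^*$;
\item[(ii)] $\cS_d$ is smooth of codimension $\langle d\rangle$;
\item[(iii)] the divisors of the $\theta_i$ define a homotopy equivalence $\cS_d\to\Sym^d$.
\end{itemize}
\end{prop}

\proof As $n\geq3$ all the $m_i$ are positive. So $d_i\leq g-2$ and $\deg L_{\beta_i}\geq3g-2$.

(i) All the positive roots give line bundles of positive degree. The stack of $B$-bundles with these degrees is therefore a Harder--Narasimhan stratum, and it is a locally closed substack of $\B$ \cite{AB,Beh}. If $\beta$ has height at least $2$, then $\deg L_\beta>4g-4$. So on such a bundle, and on any family of them, every section of $P(\p)\otimes K^2$ takes values in $\p_{\geq-1}$.

In terms of the vector bundle $W$, we have a complete flag $W_1\subset\dots\subset W_n$ whose successive quotients have strictly decreasing degrees, with $\theta(W_j)\subset W_{j+1}\otimes K^2$. The map induced between consecutive quotients is $\theta_{\min(j,n-j)}$. If $\theta_i=0$, then $W_i$ is invariant and destabilizes the pair.

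Suppose that no $\theta_i$ vanishes identically. The graded field $\theta_0$ is generically a single Jordan block, so its only invariant subbundles are the kernels of its powers. These are the sums of the last quotients, and their slope is smaller than that of $W$. The graded Higgs bundle is thus stable. It is the limit of $(W,t\theta)$ as $t\to0$, so $(W,\theta)$ is stable as well.

An automorphism of the pair preserves the Harder--Narasimhan reduction. Its image in $T$ fixes every $\theta_i$, so this image is trivial. The automorphism is then unipotent and of finite order, hence trivial. This proves (i).

(ii) The stack $\cS_d$ is smooth over $\M_g$, and its fibres are open in the stack $\mathcal F$ of Lemma \ref{lemcodim}. The codimension is given by (\ref{eqdim}) and Lemma \ref{lemchainindex}.

(iii) Since the $\beta_i$ form a basis of the character lattice, a $T$-bundle with non-zero sections $\theta_i$ is the same as a collection of divisors $D_i$, by $L_{\beta_i}=K^2(-D_i)$. Let us fix these data. For every positive root $\alpha$ we have $H^1(L_\alpha)=0$. So the $T$-bundle has a unique lift to a $B$-bundle, with a unipotent group of automorphisms of constant dimension. We also have $H^1(P(\p_{\geq0})\otimes K^2)=0$, so the lifts of $\theta_0$ form an affine space of constant dimension. Hence $\cS_d$ is the quotient of an affine bundle over $\Sym^d$ by a smooth unipotent group scheme, and (iii) follows.
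\endproof

For $d=0$ all the $\theta_i$ are isomorphisms, and $\cS_0$ is the Hitchin component \cite{Hit}.

\begin{remark}
For $n=2$ the formula of Lemma \ref{lemchainindex} gives $m_1=0$. The chain strata then have codimension zero, and they account for the additional components found by Gothen \cite{Got}.
\end{remark}

\subsection{The remaining locus}

\begin{thm}\label{thmstrat}
There is a disjoint decomposition
$$\cN=\cN_0\ \sqcup\bigsqcup_{\langle d\rangle<g-1}\cS_d\ \sqcup\ \cZ,$$
where $\cZ$ is constructible and has codimension at least $g-1$ over every curve. The chain strata are present only for $G=\PSp(2n,\R)$.
\end{thm}

\proof The sets $\cN_0$ and $\cS_d$ lie over distinct Harder--Narasimhan strata, so they are disjoint. There are finitely many of them, so their complement $\cZ$ is constructible. By Proposition \ref{proplimit} and Lemma \ref{lemcodim}, it is enough to show that a pair with a graded limit of index $\iota<g-1$ does not lie in $\cZ$.

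By Lemma \ref{lemindex} we can apply Proposition \ref{proplinear} to the value of $\theta_0$ at a general point of $C$. In case (i) we have $P=P_0$ and $\theta_0=0$, so $P$ is semistable. In case (ii) the reduction is a $B$-bundle and no $\theta_i$ is zero. The pair then lies in some $\cS_d$, and $\langle d\rangle=\iota<g-1$ by Lemma \ref{lemchainindex}.
\endproof

Since $\cN$ is smooth, Theorem \ref{thmstrat} and the proof of Proposition \ref{propmain} show that $\cN^*$ is dense in $\cN$. They also show that every component of $\cN^*$ other than $\cS_0$ meets $\cN^*_0$ in a dense open set. By Proposition \ref{propmain} these components correspond bijectively to the components of $\B$, in agreement with the counts of \cite{GO}.

\section{The stable cohomology}\label{seccohom}

\subsection{Components without chain strata}

\begin{thm}\label{thmA}
If $G\neq\PSp(2n,\R)$, the maps $\Max^*_g(G)\to\Map(S_g,BH)$ and $\M_g(G)\to\B_g(H)$ are $(2g-3)$-connected. If moreover $H$ is connected, every component of $\M_g(G)$ has the integral homology of $\MT$ in the stable range. For $G=\PSp(2n,\R)$ the first assertion holds over the components of non-orientable type.
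\end{thm}

\proof The components in question contain no chain stratum. By Theorem \ref{thmstrat} the complement of $\cN^*_0$ in them has codimension at least $g-1$, so the inclusion of $\cN_0^*$ is $(2g-3)$-connected. The same holds over a fixed curve. Propositions \ref{propmain} and \ref{propident} give the first and the last assertion. If $H$ is connected then $BH$ is simply connected, and Theorem \ref{thmCM} applies.
\endproof

\begin{example}
For $G=E_{7(-25)}$ the space $BH$ is $3$-connected and $\pi_4(BH)=\Z$. So for $g\geq3$ the manifold $\Max^*_g(G)$ is connected and simply connected, with $\pi_2=\Z$.
\end{example}

\subsection{The symplectic groups}
From now on $G=\PSp(2n,\R)$ with $n\geq3$, and cohomology has rational coefficients. We first compute the contribution of each stratum.

\begin{lem}\label{lemtaut}
The component of $\B$ of orientable type $c$ has cohomology ring $T_c$ in the stable range.
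\end{lem}

\proof By Theorem \ref{thmCM} every component of $\B_g(H^0)$ has cohomology ring $R$. For odd $n$ we have $H=H^0$. For even $n$ the orientable part of $\B$ is the homotopy quotient of $\B_g(H^0)$ by $\pi_0(H)=\Z/2$. This group exchanges the two types which do not lift to $\SO(n,\C)$ and fixes the two others. It changes the sign of the Euler class $y_r$ and fixes the other $y_i$. So it acts on $R_d$ by $(-1)^{d_r}$.
\endproof

\begin{lem}\label{lemsym}
For $j$ in the stable range, $H^j(\Sym^d)$ is isomorphic to the part of $R_d$ of degree $j+2\langle d\rangle$. In particular it vanishes for odd $j$.
\end{lem}

\proof Let $X$ be a set with $d_i$ elements of colour $i$ for each $i$. Then $H^*(\Sym^d)$ is the part of $H^*(\mathcal C^X_g)$ invariant under the permutations which preserve the colours. By Theorem \ref{thmLoo} it is free over $R_0$, with one generator for each orbit of basis elements.

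To a factor $a_Iu_I^{\ell}$ we attach the couple $(\ell,\mathbf k)$, where $k_i$ is the number of elements of $I$ of colour $i$. An orbit is then the same as a multiset of couples $(\ell,\mathbf k)$, with $\ell\geq0$ and $\mathbf k\neq0$, whose vectors $\mathbf k$ add up to $d$. We send this orbit to the monomial $\prod\kappa_{\ell,\mathbf k}$. All the symbols $\kappa_{\ell,\mathbf k}$ with $\mathbf k\neq0$ have positive degree, so we obtain a bijection onto the monomial basis of $R_d$ over $R_0$. Finally,
$$\deg(a_Iu_I^{\ell})+2\langle\mathbf k\rangle=2\ell-2+\sum_ik_i(2m_i+2)=\deg\kappa_{\ell,\mathbf k}.$$
So the bijection raises degrees by $2\langle d\rangle$.
\endproof

\begin{thm}\label{thmB}
Let $\M_{g,c}$ be the non-Hitchin component of orientable type $c$. In the stable range the ring $T_c$ injects into $H^*(\M_{g,c})$, and as graded vector spaces
$$H^*(\M_{g,c})\cong T_c\oplus\bigoplus_{d\neq0,\ c(d)=c}R_d.$$
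\end{thm}

\proof For $g=2$ the stable range consists of the degree $0$, and there is nothing to prove. We assume $g\geq3$, so that a degree $k$ in the stable range satisfies $k\leq2g-5$.

We view $\M_{g,c}$ as a component of $\cN^*$. Let $U$ be the complement in it of the closure $\overline{\cZ}$. By Theorem \ref{thmstrat} we have $H^k(U)=H^k(\M_{g,c})$. The open set $U_0=\cN^*_0\cap\M_{g,c}$ does not meet $\overline{\cZ}$. Its complement in $U$ is the disjoint union of the smooth substacks $\cS'_d=\cS_d\setminus\overline{\cZ}$, for
$$d\neq0,\qquad c(d)=c,\qquad\langle d\rangle<g-1.$$
The locus removed from $\cS_d$ has codimension at least $g-1-\langle d\rangle$ in $\cS_d$. By Proposition \ref{propchain} we obtain
\begin{equation}\label{eqrestr}
H^j(\cS'_d)=H^j(\Sym^d)\qquad\text{for }j\leq k+1-2\langle d\rangle.
\end{equation}

We order these strata by increasing value of $\sum_{\alpha>0}\deg L_\alpha$, and we let $U_i$ be the union of $U_0$ and of the first $i$ strata. This quantity increases strictly when a bundle specializes to another Harder--Narasimhan stratum. So each $U_i$ is open, and the $i$-th stratum $\cS'_d$ is closed in $U_i$. There is a Gysin sequence
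$$H^{k-1}(U_{i-1})\to H^{k-2\langle d\rangle}(\cS'_d)\to H^k(U_i)\to H^k(U_{i-1})\to H^{k+1-2\langle d\rangle}(\cS'_d).$$
By Proposition \ref{propmain} and Lemma \ref{lemtaut} we have $H^*(U_0)=T_c$ in the stable range, and this ring is concentrated in even degrees. By (\ref{eqrestr}) and Lemma \ref{lemsym} the strata have no odd cohomology in the degrees which occur. Induction on $i$ shows that $H^k(U_i)=0$ for odd $k$, and that for even $k$ the sequence
\begin{equation}\label{eqshort}
0\to H^{k-2\langle d\rangle}(\Sym^d)\to H^k(U_i)\to H^k(U_{i-1})\to0
\end{equation}
is exact. By Lemma \ref{lemsym} its first term is the part of $R_d$ of degree $k$. If $\langle d\rangle\geq g-1$, then $R_d$ vanishes in degrees less than $2g-2$. This proves the formula. The ring $T_c$ injects because the composition $T_c\to H^*(\M_{g,c})\to H^*(U_0)$ is an isomorphism.
\endproof

\subsection{Consequences}

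\begin{cor}\label{corodd}
For odd $n\geq3$ we have $H^*(\M_g(\PSp(2n,\R)))\cong R\oplus R\oplus R$ as graded vector spaces in the stable range. For $g\geq5$, the second Betti number is $1$ for the Hitchin component, $2$ for the other component with $w_2=0$, and $3$ for the component with $w_2=1$.
\end{cor}

\proof There are two types, and each has $T_c=R$. The Hitchin component contributes $R_0$, and every $R_d$ with $d\neq0$ appears in exactly one of the two other components. The part of $R$ of degree two is spanned by $\kappa_1\in R_0$ and by one class of weight $d=(1,0,\dots,0)$. This $d$ has $c(d)=1$ by (\ref{eqw2}).
\endproof

\begin{example}
For $\PSp(6,\R)$ the ring $R$ has two generators of degree $2$, two of degree $4$ and three of degree $6$. Its Poincar\'e series is $1+2t^2+5t^4+11t^6+\cdots$. The stable Poincar\'e series of the three components are
$$\begin{aligned}
\text{Hitchin:}&\qquad 1+t^2+2t^4+3t^6+\cdots\\
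w_2=0:&\qquad 1+2t^2+6t^4+14t^6+\cdots\\
w_2=1:&\qquad 1+3t^2+7t^4+16t^6+\cdots
\end{aligned}$$
\end{example}

\begin{cor}\label{corzero}
Let $n\geq3$ and let $c$ be orientable. There is an integer $k_0$ such that, for all large $g$, the ring $H^*(\M_{g,c})$ contains two non-zero classes with zero product whose degrees add up to $k_0$. In particular, for large $g$ no map from $\M_{g,c}$ to a connected $H$-space of finite type induces an isomorphism on rational cohomology in the stable range.
\end{cor}

\proof Among the $d\neq0$ with $c(d)=c$, choose one which minimizes $\sum_{\alpha>0}\alpha(d)$. This choice does not depend on $g$. For large $g$, the stratum $\cS'_d$ can be taken as the last one in the proof of Theorem \ref{thmB}. It is then closed in $U$, and its class $[\cS'_d]\in H^{2\langle d\rangle}(U)$ is non-zero by (\ref{eqshort}).

Let $P_0(t)$ be the Poincar\'e series of $R_0$, which converges for $|t|<1$, and let $\ell=\sum d_i$. By Theorem \ref{thmLoo}, for $0<t<1$ the stable Poincar\'e series of $\Sym^d$ is at most a constant times $P_0(t)(1-t^2)^{-\ell}$. On the other hand, $T_c$ contains a polynomial ring over $R_0$ in $\ell+1$ variables $\kappa_{j,(1,0,\dots,0)}$. The ratio of the series of this subring to that of $\Sym^d$ tends to infinity as $t\to1$. So there is a degree $k_1$, independent of $g$, in which $T_c$ has larger dimension than the stable cohomology of $\Sym^d$.

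For large $g$ some non-zero class $\tau\in T_c$ of degree $k_1$ therefore restricts to zero on $\cS'_d$. It is non-zero in $H^*(U)$ by Theorem \ref{thmB}, and $\tau\cdot[\cS'_d]=0$ by the projection formula. We take $k_0=k_1+2\langle d\rangle$.

For the last assertion, the rational cohomology of a connected $H$-space of finite type is a free graded commutative algebra. If it vanishes in odd degrees up to $k_0$, it has no zero divisors whose degrees add up to $k_0$.
\endproof

\begin{thebibliography}{AGRW}

\bibitem[AC]{AC} D. Alessandrini, B. Collier, \emph{The geometry of maximal components of the $\PSp(4,\R)$ character variety}, Geom. Topol. 23 (2019), 1251--1337.

\bibitem[AGRW]{AGRW} D. Alessandrini, O. Guichard, E. Rogozinnikov, A. Wienhard, \emph{Noncommutative coordinates for symplectic representations}, arXiv:1911.08014.

\bibitem[AB]{AB} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.

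\bibitem[Beh]{Beh} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995), 281--305.

\bibitem[BG]{BG} M. Bhargava, B. Gross, \emph{The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point}, in Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013.

\bibitem[BGR]{BGR} O. Biquard, O. Garc\'ia-Prada, R. Rubio, \emph{Higgs bundles, the Toledo invariant and the Cayley correspondence}, J. Topol. 10 (2017), 795--826.

\bibitem[BGG06]{BGG06} S. Bradlow, O. Garc\'ia-Prada, P. Gothen, \emph{Maximal surface group representations in isometry groups of classical Hermitian symmetric spaces}, Geom. Dedicata 122 (2006), 185--213.

\bibitem[BGG08]{BGG08} S. Bradlow, O. Garc\'ia-Prada, P. Gothen, \emph{Homotopy groups of moduli spaces of representations}, Topology 47 (2008), 203--224.

\bibitem[BIW]{BIW} M. Burger, A. Iozzi, A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010), 517--566.

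\bibitem[CM09]{CM09} R. Cohen, I. Madsen, \emph{Surfaces in a background space and the homology of mapping class groups}, Proc. Sympos. Pure Math. 80 (2009), 43--76.

\bibitem[CM11]{CM11} R. Cohen, I. Madsen, \emph{Stability for closed surfaces in a background space}, Homology Homotopy Appl. 13 (2011), 301--313.

\bibitem[EL]{EL} J. Eells, L. Lemaire, \emph{Deformations of metrics and associated harmonic maps}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 33--45.

\bibitem[GGM09]{GGM09} O. Garc\'ia-Prada, P. Gothen, I. Mundet i Riera, \emph{The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations}, arXiv:0909.4487.

\bibitem[GGM13]{GGM13} O. Garc\'ia-Prada, P. Gothen, I. Mundet i Riera, \emph{Higgs bundles and surface group representations in the real symplectic group}, J. Topol. 6 (2013), 64--118.

\bibitem[GO]{GO} O. Garc\'ia-Prada, A. Oliveira, \emph{Maximal Higgs bundles for adjoint forms via Cayley correspondence}, Geom. Dedicata 190 (2017), 1--22.

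\bibitem[Got]{Got} P. Gothen, \emph{Components of spaces of representations and stable triples}, Topology 40 (2001), 823--850.

\bibitem[Har85]{Har85} J. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.

\bibitem[Har86]{Har86} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem[HS]{HS} T. Hartnick, T. Strubel, \emph{Cross ratios, translation lengths and maximal representations}, Geom. Dedicata 161 (2012), 285--322.

\bibitem[Hei]{Hei} J. Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications to $\mathcal G$-bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017).

\bibitem[Hit]{Hit} N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992), 449--473.

\bibitem[HLN]{HLN} Q. P. Ho, V. B. L\^e H\`ung, B. C. Ng\^o, \emph{Average size of 2-Selmer groups of elliptic curves over function fields}, Math. Res. Lett. 21 (2014), 1305--1339.

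\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[Loo]{Loo} E. Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. 5 (1996), 135--150.

\bibitem[MW]{MW} I. Madsen, M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007), 843--941.

\bibitem[Mag]{Mag} M. Magnani, \emph{Arc coordinates for maximal representations}, arXiv:2405.10065.

\bibitem[MO]{MO} S. Mozgovoy, R. O'Gorman, \emph{Counting twisted Higgs bundles}, Math. Res. Lett. 29 (2022).

\bibitem[RW]{RW} O. Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. 18 (2016), 1--81.

\bibitem[Sch]{Sch} A. Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, European Mathematical Society, 2008.

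\bibitem[Sim]{Sim} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. 522 (2010), 183--206.

\bibitem[Wie]{Wie} A. Wienhard, \emph{The action of the mapping class group on maximal representations}, Geom. Dedicata 120 (2006), 179--191.

\end{thebibliography}

\end{document}
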